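\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,ytableau,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{alg}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ctype}{\mathrm{ctype}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\rect}{\mathrm{rect}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\xxyy}{\mathbf{xy}}
\newcommand{\BBB}{\mathcal{B}}
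\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}

\title[Higher Specht bases for Catalan functions]{Higher Specht bases for all Catalan functions, from Garsia--Procesi modules to $k$-Schur modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The graded characters of the Garsia--Procesi modules belong, up to a sign twist, to the family of Catalan functions. This family also contains the parabolic Hall--Littlewood polynomials and the $k$-Schur functions. Chou, Gillespie, and Hanada proved that the higher Specht polynomials selected by catabolizability type form a basis of the Garsia--Procesi module for three row shapes and hooks.

We extend their theorem to every Catalan function of partition weight. For each root ideal and each partition we realize the Catalan function by a quotient of a polynomial module, and we give an explicit higher Specht basis of this quotient, consisting of Young symmetrized monomials. When the weight is a single column, we obtain all Garsia--Procesi modules, with the basis conjectured by Chou and Hanada.
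\end{abstract}

\maketitle

\section{Introduction and Main Results}

The coinvariant ring $R_n=\C[x_1,\dots,x_n]/(e_1,\dots,e_n)$ carries the regular representation of $\Sn$, and one would like a basis in which its irreducible summands can be seen. For a numbering $T$ of a Young diagram by $1,\dots,n$, the \textbf{Specht polynomial} $g_T$ is the product of the Vandermonde determinants of the columns of $T$. The $g_T$ with $T\in\SYT(\lambda)$ form a basis of the irreducible module $V_\lambda$.

\begin{definition}
A \textbf{higher Specht basis} of an $\Sn$-module is a basis that can be divided into blocks, each of which is the image of some $\{g_T:T\in\SYT(\lambda)\}$ under an equivariant embedding of $V_\lambda$.
\end{definition}

Let $\mathcal R(T)$ and $\mathcal C(T)$ be the row and column groups of $T$, and put
\[\varepsilon_T=\sum_{\tau\in\mathcal C(T)}\sum_{\rho\in\mathcal R(T)}(-1)^\tau\tau\rho .\]
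For a standard tableau $S$ of the same shape, let $F_T^S=\varepsilon_T\xx_T^{\cc(S)}$, where the monomial takes its subscripts from $T$ and its exponents from the cocharge tableau $\cc(S)$. Ariki, Terasoma, and Yamada \cite{ATY} showed that these polynomials form a higher Specht basis of $R_n$.

The Garsia--Procesi module $R_\mu=\C[\xx]/I_\mu$ is the quotient of $R_n$ giving the cohomology of a Springer fiber \cite{GP}. Gillespie and Rhoades \cite{GR} proposed a higher Specht basis for it. Chou and Hanada \cite{CH} disproved that proposal, and conjectured instead that
\[\BBB_\mu=\{F_T^S: S,T\in\SYT_n,\ \sh(S)=\sh(T),\ \ctype(S)\unrhd\mu\}\]
is a basis, where $\ctype$ is the catabolizability type. They proved this for two rows. Our starting point is the following result.

\begin{theorem}[Chou--Gillespie--Hanada {\cite[Theorem 1.4]{CGH}}]\label{thm:CGH}
If $\mu$ has at most three rows or is a hook, then $\BBB_\mu$ is a basis of $R_\mu$.
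\end{theorem}

We extend Theorem \ref{thm:CGH} to a much larger family of modules. Fix a partition $\gamma=(\gamma_1,\dots,\gamma_\ell)$ of $n$ with positive parts. A \textbf{root ideal} is a set
\[\Psi=\{(i,c):1\le i\le \ell,\ d_i\le c\le\ell\},\qquad\text{where } d_1\le\dots\le d_\ell=\ell+1\text{ and }d_i>i .\]
Its \textbf{Catalan function} \cite{Chen,Pan,BMPS} is the coefficient
\begin{equation}\label{eq:catalan}
H(\Psi;\gamma)(\xi;q)=[z^\gamma]\ \frac{\prod_{i<c}(1-z_c/z_i)}{\prod_{(i,c)\in\Psi}(1-qz_c/z_i)}\ \prod_{c=1}^{\ell}\prod_{p}\frac1{1-\xi_pz_c},
\end{equation}
where we expand in powers of $q$ and $\xi_1,\xi_2,\dots$. For a composition $\eta$ of $\ell$, let $\Psi(\eta)$ be the set of positions above the diagonal blocks of sizes $\eta_1,\eta_2,\dots$. The Catalan functions include:
\begin{itemize}
\item the Hall--Littlewood polynomials $\sum_\lambda K_{\lambda\gamma}(q)s_\lambda$, when $d_i=i+1$;
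\item the parabolic Hall--Littlewood polynomials of Shimozono and Weyman \cite{SW}, when $\Psi=\Psi(\eta)$;
\item the $k$-Schur functions $s^{(k)}_\gamma$, when $\gamma_1\le k$ and $d_i=\min(i+k-\gamma_i+1,\ell+1)$ \cite{BMPS}.
\end{itemize}

\subsection{The modules and their bases}

Let $h_1\le\dots\le h_m$ be the column lengths of $\gamma$, listed in \textbf{increasing} order. We use letters $b^{(j)}$, having a \textbf{value} $b\ge0$ and a \textbf{color} $j\in\{1,\dots,m\}$, ordered by
\[0^{(1)}<1^{(1)}<2^{(1)}<\cdots<0^{(2)}<1^{(2)}<\cdots .\]
A word or filling has \textbf{type $\gamma$} if it has $h_j$ letters of color $j$ for every $j$. If the $k$th letter of a word $w$ has value $b_k$ and color $j_k$, we write $\xxyy^w=\prod_kx_k^{b_k}y_k^{j_k-1}$. Let $A_\gamma$ be the span of the $\xxyy^w$ with $w$ of type $\gamma$. It is a free $\C[\xx]$-module, graded by $\xx$-degree, on which $\Sn$ acts diagonally.

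\begin{definition}\label{def:module}
Let $\nn_\Psi$ be the space of $\ell\times\ell$ matrices supported on $\Psi$. For row vectors $u_1,\dots,u_n\in\C^\ell$ and $t\in\nn_\Psi$, set
\[\Delta(\xxyy^w)(u,t)=(-1)^{\mathrm{inv}(j_1\cdots j_n)}\prod_{j=1}^m\det\big((u_kt^{b_k})_c\big)_{k:\,j_k=j,\ \ 1\le c\le h_j},\]
with rows in increasing order of $k$. Extend $\Delta$ linearly to a map from $A_\gamma$ to polynomial functions of $(u,t)$. The \textbf{Catalan module} is $R_{\Psi,\gamma}=A_\gamma/\ker\Delta$.
\end{definition}

Multiplication by $x_k$ corresponds under $\Delta$ to substituting $u_kt$ for $u_k$. A permutation corresponds to permuting the $u_k$ and multiplying by its sign. So $R_{\Psi,\gamma}$ is a graded module for both $\C[\xx]$ and $\Sn$. For $\gamma=(1^n)$ we have $A_\gamma=\C[\xx]$, and $\Delta(\xx^b)$ is simply $\det(u_1t^{b_1},\dots,u_nt^{b_n})$.

Our basis is selected by a colored form of catabolism.

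\begin{alg}\label{alg:cat}
Let $Z_1=Z$ be a semistandard tableau of type $\gamma$. For $i=1,\dots,\ell$, do the following.
\begin{enumerate}
\item Reject $Z$ unless the first column of $Z_i$ contains $0^{(j)}$ for every $j$ with $h_j\ge i$.
\item Remove the first column from $Z_i$. Delete these $\gamma_i$ zeros from the column, lower its other values by one, and call the result $C_i$.
\item For each $k$ with $d_k=i+1$, in increasing order, row insert the letters of $C_k$, from largest to smallest, into what is left of $Z_i$. The result is $Z_{i+1}$.
\end{enumerate}
We write $\ZZ_{\Psi,\gamma}$ for the set of tableaux that are not rejected.
\end{alg}

For a filling $Z$ and a numbering $T$ of the same shape, let $\xxyy_T^Z=\xxyy^w$, where $w_k$ is the letter of $Z$ in the box numbered $k$. Put $F_T^Z=\varepsilon_T\,\xxyy_T^Z$, and let $|Z|$ be the sum of the values in $Z$. Our main result is the following.

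\begin{theorem}\label{thm:main}
For every partition $\gamma$ and every root ideal $\Psi$, the set
\[\BBB_{\Psi,\gamma}=\{F_T^Z: Z\in\ZZ_{\Psi,\gamma},\ T\in\SYT(\sh(Z))\}\]
is a higher Specht basis of $R_{\Psi,\gamma}$. The graded Frobenius character is
\[\Frob_q(R_{\Psi,\gamma})=\sum_{Z\in\ZZ_{\Psi,\gamma}}q^{|Z|}s_{\sh(Z)}=\omega H(\Psi;\gamma),\]
where $\omega s_\lambda=s_{\lambda'}$. Moreover, $\BBB_{\Psi,\gamma}\subseteq\BBB_{\Psi',\gamma}$ whenever $\Psi\subseteq\Psi'$.
\end{theorem}

The case of one color contains Theorem \ref{thm:CGH}, with no restriction on the shape.

\begin{theorem}\label{thm:GP}
For every $\mu\vdash n$ we have $R_{\Psi(\mu),(1^n)}=R_\mu$ and $\BBB_{\Psi(\mu),(1^n)}=\BBB_\mu$. In particular, $\BBB_\mu$ is a higher Specht basis of $R_\mu$.
\end{theorem}

\begin{example}
For the $3$-Schur function of weight $\gamma=(2,2,1,1)$ we have $d=(3,4,5,5)$ and $h=(2,4)$. Write $\bar b$ for $b^{(1)}$ and $b$ for $b^{(2)}$. In French notation, $\ZZ_{\Psi,\gamma}$ consists of the first three of the tableaux
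\ytableausetup{boxsize=1.3em,aligntableaux=bottom}
\[\ytableaushort{00,{\bar0}{\bar0}00}\qquad
\ytableaushort{1,00,{\bar0}{\bar0}0}\qquad
\ytableaushort{11,00,{\bar0}{\bar0}}\qquad\qquad
\ytableaushort{1,00,{\bar0}{\bar0}1}\ ,\]
so that $s^{(3)}_{2211}=s_{2211}+qs_{321}+q^2s_{33}$. For the fourth tableau, $C_1=\{0\}$ and $Z_3$ is the column $\{0,1\}$. Then $Z_4$ is empty, and the tableau is rejected.
\end{example}

\subsection{Earlier work}

Modeling $k$-Schur functions by modules over $\C[\xx]$ and $\Sn$ is an idea of Chen and Haiman \cite{Chen}. They also conjectured a catabolism formula for Catalan functions, extending one of Shimozono and Weyman \cite{SW}. Blasiak, Morse, and Pun \cite{BMP} proved it by expressing Catalan functions as characters of generalized affine Demazure crystals, and Kato \cite{Kato} gave a geometric realization. Algorithm \ref{alg:cat} is modeled on these catabolisms. Lemma \ref{lem:recursion} and the character computation in Section \ref{sec:character} are versions of the rotation recursion of \cite{BMP}. Our contribution is the explicit basis, which comes from carrying out that recursion in a Fock space and pairing the canonical basis with Young symmetrized monomials.

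Canonical bases of $R_\mu$ were studied by Blasiak \cite{Blasiak}, and Fock space bases of level one Demazure modules in \cite{KLMW}. Higher Specht polynomials in two sets of variables were studied by Gillespie \cite{Gil}. To identify our basis with $\BBB_\mu$ we use the descent basis of Carlsson--Chou \cite{CC} and Hanada \cite{Han}.

\subsection{Outline}
Section \ref{sec:background} collects the facts on crystals and canonical bases that we use. In Section \ref{sec:dual} we find a triangular basis of a space dual to $R_{\Psi,\gamma}$. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:GP} in Section \ref{sec:equivalence}.

\section{Preliminaries}\label{sec:background}

Fix an integer $N>n$ throughout.

\subsection{Columns and crystal operators}\label{sec:columns}

A \textbf{column} is a finite set of letters, read in decreasing order. A \textbf{configuration} is a sequence $Y=(Y_1,\dots,Y_N)$ of columns, and $P(Y)$ is the insertion tableau of the word $Y_1\cdots Y_N$. We regard a filling with no repeated letter in a column as a configuration, by listing its columns and padding with empty ones. A word of length $n$ is regarded as a configuration whose first $n$ columns are singletons.

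Let $1\le p<N$. List in increasing order the letters lying in exactly one of $Y_p$ and $Y_{p+1}$, and mark them $+$ and $-$ respectively. Repeatedly cancel adjacent pairs $+-$. The operator $\tf_p$ moves the letter of the leftmost remaining $+$ to $Y_{p+1}$, and $\te_p$ moves the letter of the rightmost remaining $-$ to $Y_p$. If there is no such letter, the result is $0$.

These operators are the jeu de taquin slides between two columns, so they preserve the Knuth class of $Y_pY_{p+1}$; see \cite[Appendix A]{Fulton} and \cite{vL}. Moreover, $Y$ is killed by $\te_1,\dots,\te_{a-1}$ exactly when $Y_1,\dots,Y_a$ are the columns of a semistandard tableau. Applying $\te_1,\dots,\te_{a-1}$ for as long as possible therefore replaces the first $a$ columns by those of the insertion tableau of $Y_1\cdots Y_a$. We call the result $\rect_a(Y)$. Writing $\xi^Y=\prod_p\xi_p^{\#Y_p}$, the dual RSK correspondence gives
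\begin{equation}\label{eq:RSK}
\sum_{Y:\,P(Y)=Z}\xi^Y=s_{\sh(Z)'}(\xi_1,\dots,\xi_N).
\end{equation}

\subsection{Based modules}

Let $U_v$ be the quantized enveloping algebra of $\widehat{\mathfrak{sl}}_N$, with generators $E_p,F_p$ for $p\in\Z/N\Z$. We use Kashiwara's conventions for crystals and tensor products. As in \cite[Chapter 27]{Lus}, a \textbf{based module} is an integrable module $M$ over $\mathbb Q(v)$ with a basis of weight vectors $\{G_v(b):b\in B\}$ such that:
\begin{enumerate}
\item the $\Z[v,v^{-1}]$-span of the basis is stable under all divided powers $E_p^{(k)}$ and $F_p^{(k)}$;
\item the \textbf{bar involution}, which fixes the basis and sends $v$ to $v^{-1}$, commutes with all $E_p$ and $F_p$;
\item the basis spans a crystal lattice, and reduces at $v=0$ to a crystal basis $B$.
\end{enumerate}
We write $G(b)$, $e_p$, $f_p$ for the specializations at $v=1$, and $\langle D\rangle$ for the complex span of $\{G(b):b\in D\}$.

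Our based modules will be tensor products of integrable highest weight modules. For the copy of $U_v(\mathfrak{sl}_2)$ attached to $p$, such a module is a direct sum of finite dimensional based modules. Hence, by \cite[Proposition 27.1.8]{Lus}, the sum $M_{>s}$ of its isotypic components of highest weight greater than $s$ is spanned by basis vectors. These are necessarily the $G_v(b)$ with $b$ on a $p$-string of length greater than $s$, where length counts edges.

Call a finite set $D\subseteq B$ \textbf{closed} if the span of $\{G_v(b):b\in D\}$ is stable under every $E_p$. Put $\mathcal F_pD=\{\tf_p^kb:b\in D,\ k\ge0\}\setminus\{0\}$. The next lemma is due to Kashiwara \cite[Section 3]{Kas}. We give the proof in the form we need.

\begin{lemma}\label{lem:closure}
Let $D$ be closed. Then $\te_pD\subseteq D\cup\{0\}$, the set $\mathcal F_pD$ is closed, and $\langle\mathcal F_pD\rangle$ is the space generated from $\langle D\rangle$ by $e_p$ and $f_p$.
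\end{lemma}

\begin{proof}
In this proof, submodules are taken for the $U_v(\mathfrak{sl}_2)$ attached to $p$. Let $b_0,\dots,b_s$ be a $p$-string, with $b_k=\tf_p^kb_0$. Suppose that $K$ is a submodule spanned by basis vectors, that $G_v(b_0)\notin K$, and that $E_pG_v(b_0)\in K$. We claim that
\begin{equation}\label{eq:string}
F_p^{(k)}G_v(b_0)\equiv G_v(b_k)\pmod K\qquad(0\le k\le s).
\end{equation}
Indeed, $M/K$ is a based $U_v(\mathfrak{sl}_2)$-module in which $G_v(b_0)$ is a highest weight vector. So in $M/K$ the left side is obtained by applying the Kashiwara operator $k$ times. It therefore lies in the crystal lattice and reduces to $b_k$. It is also integral and bar invariant. Since $0$ is the only bar invariant element of $v\Z[v]$, the claim follows.

First take $K=M_{>s}$, which contains $E_pG_v(b_0)$ for weight reasons. Then \eqref{eq:string} shows that $G_v(b_{k-1})$ has a nonzero coefficient in $E_pG_v(b_k)$. Thus $\te_pD\subseteq D\cup\{0\}$, and $\mathcal F_pD$ is the union of the strings meeting $D$.

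Now let $K_s$ be the span of the basis vectors on strings of length at least $s$ that meet $D$. We show by downward induction on $s$ that $K_s$ is a submodule generated by basis vectors indexed by $D$. For large $s$ it is zero. If a string of length $s$ meets $D$, then $b_0\in D$. So $E_pG_v(b_0)$ lies both in $M_{>s}$ and in the span of $G_v(D)$, and hence in $K_{s+1}$. Applying \eqref{eq:string} with $K=K_{s+1}$ completes the inductive step.

These congruences have coefficients in $\Z[v,v^{-1}]$, so they persist at $v=1$, which gives the last assertion. Finally, $K_0$ is spanned by the $F_p^kG_v(b)$ with $b\in D$, and $E_{p'}$ commutes with $F_p$ for $p'\ne p$. Thus $\mathcal F_pD$ is closed.
\end{proof}

A \textbf{Demazure crystal} is a subset $\mathcal F_{p_1}\cdots\mathcal F_{p_r}\{b_\Lambda\}$ of a highest weight crystal with highest element $b_\Lambda$. The following two facts are needed only to identify the character.
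\begin{enumerate}
\item[(D1)] A $p$-string meets a Demazure crystal in the empty set, its top element alone, or the whole string \cite{Kas}.
\item[(D2)] If $D$ is a Demazure crystal, then $b_\Lambda\otimes D$ meets each connected component of the ambient tensor product in a Demazure crystal or the empty set \cite{LLM,Jos}.
\end{enumerate}

\subsection{Fock spaces}

The \textbf{Fock space} $\mathbb F_h$ of charge $h$ has a basis indexed by partitions $\nu$. We identify $\nu$ with its set of \textbf{beads} $\{\nu_k+h+1-k:k\ge1\}\subset\Z$. The generator $f_p$ acts by summing over all ways to move one bead from a position $\beta\equiv p\pmod N$ to an empty position $\beta+1$, and $e_p$ sums over the reverse moves. The empty partition, or \textbf{vacuum}, generates the irreducible module $L(\Lambda_h)$.

The standard basis of $\mathbb F_{c_1}\otimes\dots\otimes\mathbb F_{c_r}$ consists of tuples $Y=(\nu^1,\dots,\nu^r)$. We encode a configuration with $c_j$ letters of color $j$ as such a tuple. Its $j$th bead set consists of all integers $\le0$, together with a bead $bN+p$ for each occurrence of a letter $b^{(j)}$ in a column $Y_p$.

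Define the \textbf{height} of a tuple by
\[\hgt(Y)=\big(-|\nu^1|,\dots,-|\nu^r|,\,Q(Y)\big),\qquad Q(Y)=\sum_{j,k}\big((\nu^j_k+c_j+1-k)^2-(c_j+1-k)^2\big),\]
and compare heights lexicographically. For a configuration, up to constants depending only on the charges, $|\nu^j|$ is the sum of the positive beads of color $j$, and $Q$ is the sum of the squares of all positive beads.

\begin{proposition}\label{prop:canonical}
The quantization of $L(\Lambda_{c_1})\otimes\dots\otimes L(\Lambda_{c_r})$ is a based module. Its crystal is a set of tuples of partitions, and the following hold.
\begin{enumerate}
\item[(G1)] In $\mathbb F_{c_1}\otimes\dots\otimes\mathbb F_{c_r}$, the vector $G(Y)-Y$ is a combination of tuples of strictly greater height than $Y$.
\item[(G2)] Prepending a vacuum factor sends basis vectors to basis vectors. So does shifting all beads and charges by one, which rotates the indices $p$.
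\item[(G3)] On configurations, the crystal operators with $1\le p<N$ are those of Section \ref{sec:columns}.
\end{enumerate}
\end{proposition}

\begin{proof}
This combines two known results. For $r=1$ we use the lower global basis as described by Lascoux, Leclerc, and Thibon \cite[Section 6]{LLT}, with all partitions conjugated. Its crystal is the Misra--Miwa crystal \cite{MM} on $N$-restricted partitions. In this crystal one reads the addable ($+$) and removable ($-$) boxes of residue $p$ in order of increasing content and cancels pairs $+-$, which is the rule in (G3). By \cite{LLT}, $G(\nu)-\nu$ is a combination of partitions of the same size that strictly dominate $\nu$. These have larger $Q$, by strict convexity of the square.

For $r>1$ we use the extension by Bao and Wang \cite[Section 2]{BW} of Lusztig's tensor product construction. They list the factors in the opposite order. If $M$ is the based module formed by the last $r-1$ factors, then $L_v(\Lambda_{c_1})\otimes M$ is a based module with the tensor product crystal, and
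\[G_v(\nu\otimes b)=G_v(\nu)\otimes G_v(b)+\sum a_{\kappa,b'}\,G_v(\kappa)\otimes G_v(b'),\qquad a_{\kappa,b'}\in v\Z[v].\]
Here only $\kappa$ of strictly higher weight than $\nu$ occur, so $|\kappa|<|\nu|$. This gives (G1) by induction. The sum is empty when $\nu$ is the vacuum, and the whole construction is invariant under rotating the Dynkin diagram, so (G2) holds. The tensor product rule concatenates signatures in order of color, which gives (G3).
\end{proof}

\section{A triangular basis of the dual space}\label{sec:dual}

Let $V$ have basis $\epsilon_1,\epsilon_2,\dots$, and let $GL_N$ act in the standard way on each block $\epsilon_{bN+1},\dots,\epsilon_{bN+N}$. We embed $\bigwedge^hV$ in $\mathbb F_h$ by sending $\epsilon_{\beta_1}\wedge\dots\wedge\epsilon_{\beta_h}$, with $\beta_1<\dots<\beta_h$, to the bead set $\Z_{\le0}\cup\{\beta_1,\dots,\beta_h\}$. The operators $e_p,f_p$ with $1\le p<N$ then act as the Chevalley generators of $\mathfrak{sl}_N$.

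\subsection{A recursion on the rows of \texorpdfstring{$\gamma$}{gamma}}

For $1\le i\le c\le\ell$, put
\[a_{i,c}=N-\#\{k<i:d_k>c\},\qquad a_i=a_{i,i}.\]
Then $1\le a_i\le a_{i,c}$. Since the $d_k$ weakly increase, for $c>i$ we have
\begin{equation}\label{eq:a}
a_{i+1,c}=a_{i,c}-1\quad\text{if }c<d_i,\qquad\qquad a_{i+1,c}=a_{i,c}=N\quad\text{if }c\ge d_i.
\end{equation}

Let $\mathcal X_i$ be the set of pairs of matrices $(X,t)$ of the following kind. The matrix $X$ has rows $X_1,\dots,X_N$ and columns indexed by $i,\dots,\ell$, and $X_{pc}=0$ for $p>a_{i,c}$. The matrix $t$ has rows and columns indexed by $i,\dots,\ell$, and is supported on $\Psi$. Define
\[\omega_c(X,t)=\sum_{b\ge0}\sum_{p=1}^N(Xt^b)_{pc}\,\epsilon_{bN+p},\qquad
\Omega_i(X,t)=\bigotimes_{j:\,h_j\ge i}\omega_i\wedge\omega_{i+1}\wedge\dots\wedge\omega_{h_j}.\]
Let $W_i$ be the span of the $\Omega_i(X,t)$ for $(X,t)\in\mathcal X_i$, and let $W_{\ell+1}=\C$. These spaces are finite dimensional because $t^\ell=0$. For $i=1$ there is no condition on $X$, so $W_1$ is a $GL_N$-module.

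Let $\mathsf s(\epsilon_\beta)=\epsilon_{\beta+1}$. Define $\sigma_i$ by applying the map
\[\textstyle\bigwedge^{h_j-i}V\to\bigwedge^{h_j-i+1}V,\qquad \alpha\mapsto\epsilon_1\wedge\mathsf s(\alpha),\]
in each color $j$ with $h_j\ge i$. In terms of Fock spaces, $\sigma_i$ shifts all beads by one and prepends a vacuum for each color with $h_j=i$. These colors come first because the $h_j$ increase. Hence (G2) gives $\sigma_iG(Y)=G(\sigma_iY)$. On configurations,
\begin{equation}\label{eq:sigma}
\sigma_i(Y_1,\dots,Y_N)=\big(\{0^{(j)}:h_j\ge i\}\cup Y_N^+,\ Y_1,\dots,Y_{N-1}\big),
\end{equation}
where $Y_N^+$ is $Y_N$ with all values raised by one.

\begin{lemma}\label{lem:recursion}
The space $W_i$ is generated from $\sigma_i(W_{i+1})$ by the $e_p$ and $f_p$ with $1\le p<a_i$.
\end{lemma}

\begin{proof}
The group $SL_{a_i}$ acts on $\mathcal X_i$ through the first $a_i$ rows of $X$, and $\Omega_i$ is equivariant. Every orbit contains a pair with $X_{pi}=0$ for all $p>1$. It suffices to show that the vectors $\Omega_i(X,t)$ for these pairs span $\sigma_i(W_{i+1})$.

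Take such a pair. Column $i$ of $t$ is zero, so $\omega_i=X_{1i}\epsilon_1$. Let $t'$ be $t$ with row and column $i$ deleted. The matrix with rows
\[X_2,\ \dots,\ X_N,\ X_1t\]
is zero in column $i$. Let $X'$ be the result of deleting that column. Comparing coefficients gives
\[\omega_c(X,t)=X_{1c}\,\epsilon_1+\mathsf s\big(\omega_c(X',t')\big)\qquad(c>i),\]
and therefore
\[\Omega_i(X,t)=X_{1i}^{\gamma_i}\,\sigma_i\big(\Omega_{i+1}(X',t')\big).\]
The row $X_1t$ vanishes in the columns $c<d_i$, so $(X',t')\in\mathcal X_{i+1}$ by \eqref{eq:a}. Conversely, \eqref{eq:a} shows that every $(X',t')\in\mathcal X_{i+1}$ arises in this way: take $X_1=(1,0,\dots,0)$, and use the last row of $X'$ as row $i$ of $t$.
\end{proof}

\subsection{Catabolism}

Let $D_{\ell+1}$ consist of the empty configuration. For $i\le\ell$, let $D_i$ be the closure of $\sigma_iD_{i+1}$ under the $\tf_p$ with $1\le p<a_i$.

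\begin{proposition}\label{prop:dual}
We have $W_1=\langle D_1\rangle$. A configuration $Y$ of type $\gamma$ lies in $D_1$ if and only if $P(Y)\in\ZZ_{\Psi,\gamma}$.
\end{proposition}

\begin{proof}
We show by downward induction that $D_i$ is closed and that $W_i=\langle D_i\rangle$. This is clear for $i=\ell+1$. If it holds for $i+1$, then $\sigma_iD_{i+1}$ is closed by (G2), since every $E_p$ kills the vacuum. Apply the operations $\mathcal F_p$ with $1\le p<a_i$ repeatedly. By Lemmas \ref{lem:closure} and \ref{lem:recursion}, each set obtained is closed and spans a subspace of $W_i$. The process therefore stabilizes, at $D_i$. The space $\langle D_i\rangle$ is then stable under these $e_p$ and $f_p$, so it equals $W_i$.

By Lemma \ref{lem:closure}, $\sigma_iD_{i+1}\cup\{0\}$ is stable under every $\te_p$. Hence
\begin{equation}\label{eq:test}
Y\in D_i\iff\rect_{a_i}(Y)\in\sigma_iD_{i+1}.
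\end{equation}
So membership in $D_1$ is tested by applying $\rect_{a_1},\sigma_1^{-1},\rect_{a_2},\sigma_2^{-1},\dots$ in turn, and asking that each $\sigma_i^{-1}$ be defined.

We claim that this is Algorithm \ref{alg:cat} applied to $Z=P(Y)$. More precisely, after $\rect_{a_i}$ is applied, the first $a_i$ columns form $Z_i$, and the other $N-a_i$ columns are the $C_k$ with $k<i<d_k$, in order. This holds for $i=1$, since $a_1=N$. By \eqref{eq:sigma}, $\sigma_i^{-1}$ is defined exactly when step (1) does not reject. It then removes the first column and appends $C_i$. Finally,
\[a_{i+1}=a_i-1+\#\{k:d_k=i+1\}\qquad(i<\ell),\]
so $\rect_{a_{i+1}}$ performs step (3). After $\ell$ successful steps all $n$ letters have been deleted, and we have reached $D_{\ell+1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For a configuration $Y$ of type $\gamma$, let $Y^*$ be the corresponding coordinate function on $\bigotimes_j\bigwedge^{h_j}V$. By the definition of $\Omega_1$,
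\begin{equation}\label{eq:plucker}
Y^*\big(\Omega_1(X,t)\big)=\pm\prod_{j=1}^m\det\big((X_pt^b)_c\big)_{(p,b):\,b^{(j)}\in Y_p,\ \ 1\le c\le h_j}.
\end{equation}

\subsection{The dimension}

Let $W^\circ$ be the weight space of $W_1$ of weight $(1^n,0^{N-n})$. It is the projection of $W_1$ onto the span of the words of length $n$.

\begin{lemma}\label{lem:dimension}
Under a pairing of the form $(\xxyy^w,w')=\pm\delta_{ww'}$, the space $W^\circ$ is the dual of $R_{\Psi,\gamma}$. Consequently,
\[\dim R_{\Psi,\gamma}=\sum_{Z\in\ZZ_{\Psi,\gamma}}\#\SYT(\sh(Z)).\]
\end{lemma}

\begin{proof}
Take $u_k=X_k$. By \eqref{eq:plucker}, $\Delta(\xxyy^w)(u,t)=\pm w^*(\Omega_1(X,t))$, with a sign depending only on $w$. So $\ker\Delta$ is the annihilator of the finite dimensional space $W^\circ$. The $G(Y)$ are weight vectors, so by Proposition \ref{prop:dual}, $W^\circ$ has a basis indexed by the words $w$ with $P(w)\in\ZZ_{\Psi,\gamma}$. The RSK correspondence counts these words.
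\end{proof}

\subsection{Independence in the quotient}

The terms of $G(Z)$ other than $Z$ have greater height than $Z$. The point of the proof is that the Young symmetrizer moves in the opposite direction.

\begin{lemma}\label{lem:rows}
Let $Z$ be semistandard of type $\gamma$. Let $Y\ne Z$ be a filling obtained by permuting letters within the rows of $Z$, with no repeated letter in a column. Then $\hgt(Y)<\hgt(Z)$.
\end{lemma}

\begin{proof}
The two fillings have the same letters. Up to a common constant, $|\nu^1|+\dots+|\nu^j|$ is therefore the sum of the column indices of the letters of color at most $j$. In each row of $Z$ these letters occupy the leftmost boxes. So this sum is at least as large for $Y$ as for $Z$. If it is strictly larger for some $j$, the least such $j$ shows that $\hgt(Y)<\hgt(Z)$.

Otherwise every box has the same color in $Y$ as in $Z$, and the heights agree except in the last coordinate. Up to a common constant, $Q$ equals $2N\sum bp$, summed over the boxes, where $b$ is the value and $p$ is the column index. In $Z$, the values of each color weakly increase along each row. Since $Y\neq Z$, the rearrangement inequality gives $Q(Y)<Q(Z)$.
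\end{proof}

\begin{proposition}\label{prop:independent}
Fix $T\in\SYT(\lambda)$. The polynomials $F_T^Z$, for $Z\in\ZZ_{\Psi,\gamma}$ of shape $\lambda$, are linearly independent in $R_{\Psi,\gamma}$.
\end{proposition}

\begin{proof}
Given $(X,t)\in\mathcal X_1$, set $u_k=X_p$ whenever $k$ lies in column $p$ of $T$. At this point $(u,t)$ we have $\Delta(\tau f)=(-1)^\tau\Delta(f)$ for all $\tau\in\mathcal C(T)$, and so
\[\Delta(F_T^Z)(u,t)=\#\mathcal C(T)\sum_{\rho\in\mathcal R(T)}\Delta(\rho\,\xxyy_T^Z)(u,t).\]
Each $\rho\,\xxyy_T^Z$ equals $\xxyy_T^Y$ for a row rearrangement $Y$ of $Z$. Its contribution is zero if $Y$ repeats a letter in a column, because a determinant then has two equal rows. Otherwise it is $\pm Y^*(\Omega_1(X,t))$, by \eqref{eq:plucker}. The terms with $Y=Z$ all come from the same monomial, so they have the same sign. By Lemma \ref{lem:rows},
\[\Delta(F_T^Z)(u,t)=\phi_Z\big(\Omega_1(X,t)\big),\qquad\text{where}\quad
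\phi_Z=k_ZZ^*+\sum_{\hgt(Y)<\hgt(Z)}k_{Z,Y}\,Y^*,\quad k_Z\ne0,\]
and the coefficients do not depend on $(X,t)$.

Suppose that $\sum_Zc_ZF_T^Z\in\ker\Delta$, with the $c_Z$ not all zero. Then $\sum_Zc_Z\phi_Z$ vanishes on $W_1$. Choose $Z'$ of maximal height subject to $c_{Z'}\ne0$. By Proposition \ref{prop:dual}, $G(Z')\in W_1$. By (G1), however, $\sum_Zc_Z\phi_Z(G(Z'))=c_{Z'}k_{Z'}\ne0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:basis}
The set $\BBB_{\Psi,\gamma}$ is a higher Specht basis of $R_{\Psi,\gamma}$, and $\Frob_q(R_{\Psi,\gamma})=\sum_{Z\in\ZZ_{\Psi,\gamma}}q^{|Z|}s_{\sh(Z)}$. If $\Psi\subseteq\Psi'$, then $\BBB_{\Psi,\gamma}\subseteq\BBB_{\Psi',\gamma}$.
\end{corollary}

\begin{proof}
There is an isomorphism $V_\lambda\cong\C[\Sn]\varepsilon_T$ sending $g_T$ to $\varepsilon_T$, and $\pi F_T^Z=F_{\pi T}^Z$ for $\pi\in\Sn$. So for each $Z$ of shape $\lambda$ there is an equivariant map $V_\lambda\to R_{\Psi,\gamma}$ sending every $g_T$ to $F_T^Z$. Its image lies in degree $|Z|$. By Proposition \ref{prop:independent}, the maps for $Z\in\ZZ_{\Psi,\gamma}$ of a given shape are linearly independent. By Schur's lemma they are injective, and the sum of all their images is direct. Lemma \ref{lem:dimension} shows that this sum is $R_{\Psi,\gamma}$.

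Enlarging $\Psi$ enlarges $W_1$ and does not change the vectors $G(Y)$. By Proposition \ref{prop:dual}, it enlarges $D_1$ and $\ZZ_{\Psi,\gamma}$.
\end{proof}

\subsection{The graded character}\label{sec:character}

It remains to identify the character with a Catalan function. We follow the method of \cite{BMP}.

\begin{proposition}\label{prop:character}
We have $\sum_{Z\in\ZZ_{\Psi,\gamma}}q^{|Z|}s_{\sh(Z)'}=H(\Psi;\gamma)$.
\end{proposition}

\begin{proof}
Since $N>n$, it suffices to work in the variables $\xi_1,\dots,\xi_N$. For a set $D$ of configurations, let $\ch D=\sum_{Y\in D}q^{|Y|}\xi^Y$, where $|Y|$ is the sum of the values. By \eqref{eq:RSK} and Proposition \ref{prop:dual}, the left side is $\ch D_1$.

Let $\pi_pf=(\xi_pf-\xi_{p+1}s_pf)/(\xi_p-\xi_{p+1})$ be the Demazure operator, where $s_p$ exchanges $\xi_p$ and $\xi_{p+1}$. Let $\Pi_a$ be the product of these operators along a reduced word for the longest element of $\mathfrak S_a$. We use the standard facts that $\Pi_a\pi_p=\Pi_a$ for $p<a$, that $\Pi_a$ is linear over functions symmetric in $\xi_1,\dots,\xi_a$, and that
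\begin{equation}\label{eq:h}
\Pi_a(\xi_1^k)=[z^k]\prod_{p\le a}(1-\xi_pz)^{-1}\qquad(k\ge0).
\end{equation}
Finally, let $\Phi f=f(\xi_2,\dots,\xi_N,q\xi_1)$.

By (D2) and induction, every set met in the construction of the $D_i$ is a union of Demazure crystals lying in distinct components. By (D1), each application of $\mathcal F_p$ therefore acts on characters as $\pi_p$. Together with \eqref{eq:sigma}, this gives
\begin{equation}\label{eq:rec}
\ch D_i=\Pi_{a_i}\big(\xi_1^{\gamma_i}\,\Phi(\ch D_{i+1})\big),\qquad\ch D_{\ell+1}=1.
\end{equation}

Now define
\[\chi_i=[z_i^{\gamma_i}\cdots z_\ell^{\gamma_\ell}]\ \prod_{k=i}^{\ell}\Big(\theta_k(1/z_k)\prod_{p\le a_{i,k}}\frac1{1-\xi_pz_k}\Big),\qquad
\theta_k(\zeta)=\frac{\prod_{k<c\le\ell}(1-\zeta z_c)}{\prod_{d_k\le c\le\ell}(1-q\zeta z_c)}.\]
Then $\chi_{\ell+1}=1$, and $\chi_1=H(\Psi;\gamma)$ by \eqref{eq:catalan}. We check that the $\chi_i$ satisfy \eqref{eq:rec}.

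The variable $z_i$ occurs only in the factor $k=i$. By \eqref{eq:h}, the coefficient of $z_i^{\gamma_i}$ in that factor is $\Pi_{a_i}(\xi_1^{\gamma_i}\theta_i(\xi_1))$. The other factors are symmetric in $\xi_1,\dots,\xi_{a_i}$, so they may be moved inside $\Pi_{a_i}$. For each $c>i$, multiplying by $\theta_i(\xi_1)$ cancels $(1-\xi_1z_c)^{-1}$, and it introduces $(1-q\xi_1z_c)^{-1}$ exactly when $c\ge d_i$. By \eqref{eq:a}, this turns $\prod_{p\le a_{i,c}}(1-\xi_pz_c)^{-1}$ into $\Phi\prod_{p\le a_{i+1,c}}(1-\xi_pz_c)^{-1}$. Hence $\chi_i=\Pi_{a_i}(\xi_1^{\gamma_i}\Phi\chi_{i+1})$, and so $\chi_1=\ch D_1$.
\end{proof}

Corollary \ref{cor:basis} and Proposition \ref{prop:character} together prove Theorem \ref{thm:main}.

\section{Equivalence with the Chou--Hanada construction for one color}\label{sec:equivalence}

In this section $\gamma=(1^n)$ and $\Psi=\Psi(\mu)$, so letters are nonnegative integers. The \textbf{cocharge word} $\cc(w)$ of a permutation $w$ labels $1$ by $0$. It gives $i+1$ the label of $i$ if $i+1$ lies to the right of $i$, and that label plus one otherwise. Standardizing $\cc(w)$ from left to right recovers $w$. The tableau $\cc(S)$ is obtained by labeling the reading word of $S$ in this way. We use two published results.
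\begin{itemize}
\item (Bergeron--Garsia \cite{BG}.) A polynomial $f$ lies in $I_\mu$ if and only if $f(\partial)g_U=0$ for every numbering $U$ of shape $\mu$.
\item (Hanada \cite[Theorem A]{Han}, building on \cite{CC}; we reverse all words.) The set
\[\mathcal D_\mu=\{\cc(w):w\in\Sn,\ \ctype(P(w))\unrhd\mu\}\]
has $\dim R_\mu$ elements. It is the set of shuffles of cocharge words of lengths $\mu_1',\mu_2',\dots$.
\end{itemize}

\begin{lemma}\label{lem:tanisaki}
We have $\ker\Delta=I_\mu$.
\end{lemma}

\begin{proof}
Here $\Delta(\xx^b)=\det(u_1t^{b_1},\dots,u_nt^{b_n})$. For fixed $t$, whether $\Delta(f)$ vanishes for all $u$ depends only on the conjugacy class of $t$. A dense subset of $\nn_{\Psi(\mu)}$ has Jordan type $\mu'$. So we may take $t$ to be multiplication by $s$ on $\bigoplus_c\C[s]/(s^{\mu_c'})$.

By multilinearity, it suffices to let each $u_k$ be a power $s^{\alpha_k}$ in one of the summands. The determinant is zero unless exactly $\mu_c'$ of the indices $k$ are assigned to the $c$th summand, for every $c$. In that case let $U$ be a numbering of $\mu$ with these sets of indices as its columns. Up to a sign depending only on $U$, the determinant is the coefficient of $\xx^{\alpha+b}$ in $g_U$. All monomials of $g_U$ have the same multiset of exponents. Hence $\Delta(f)(u,t)$ is a fixed nonzero multiple of $(\partial^\alpha f(\partial)g_U)(0)$. These numbers vanish for all $\alpha$ and $U$ exactly when $f\in I_\mu$.
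\end{proof}

\begin{lemma}\label{lem:words}
A word $z$ of length $n$ satisfies $P(z)\in\ZZ_{\Psi,\gamma}$ if and only if $z\in\mathcal D_\mu$.
\end{lemma}

\begin{proof}
Both sets of words have $\dim R_\mu$ elements, by Lemmas \ref{lem:dimension} and \ref{lem:tanisaki}. So it suffices to show that each $z\in\mathcal D_\mu$ lies in $D_1$.

Write $z$ as a shuffle of cocharge words, and let $U$ be a numbering of $\mu$ whose columns are their sets of positions. Consider one of these words, and let $p_1,\dots,p_r$ be the positions of $1,\dots,r$ in the underlying permutation. Put $\alpha_{p_i}=i-1-z_{p_i}$. Then $\alpha_{p_1}=0$, and $\alpha_{p_{i+1}}-\alpha_{p_i}$ is $0$ if $p_{i+1}<p_i$ and $1$ otherwise. So the numbers $\delta_i=N\alpha_{p_i}-p_i$ strictly increase. Doing this for every column defines $\alpha\in\Z_{\ge0}^n$.

In a monomial of $\partial^\alpha g_U$, the exponent of $x_{p_i}$ is $\pi(i)-1-\alpha_{p_i}$ for some $\pi\in\mathfrak S_r$. These positions contribute
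\[\sum_{i=1}^r\big(N(\pi(i)-1)-\delta_i\big)^2\]
to the sum of the squares of the beads. This is uniquely minimized when $\pi$ is the identity. Since $\partial^\alpha g_U$ is homogeneous, $z$ is the unique word of least height among its exponent vectors.

The linear form $f\mapsto(f(\partial)\partial^\alpha g_U)(0)$ vanishes on $I_\mu$. By Lemma \ref{lem:dimension}, it is given by a vector of $W^\circ$ whose support is this set of exponent vectors. Expand that vector in the $G(w)$ with $w\in D_1$, and take $w$ of least height with a nonzero coefficient. By (G1), $w$ lies in the support and has least height there. Thus $z=w\in D_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GP}]
The modules agree by Lemma \ref{lem:tanisaki}. By Lemma \ref{lem:words}, a semistandard tableau $Z$ lies in $\ZZ_{\Psi,\gamma}$ exactly when its reading word lies in $\mathcal D_\mu$. Standardizing, this says that $Z=\cc(S)$ for a standard tableau $S$ with $\ctype(S)\unrhd\mu$. So $\BBB_{\Psi(\mu),(1^n)}=\BBB_\mu$, and this set is a higher Specht basis by Theorem \ref{thm:main}.
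\end{proof}

\end{document}
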